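\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\DGA}{DGA}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\ q.~e.~d.\vspace{0.15in}}

\begin{document}

\title{Self-Mirror Pseudo-K\"ahler Structures\\ on Unimodular Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the unimodular Lie algebras of dimension at most eight that carry a pseudo-K\"ahler structure whose complex and symplectic differential Gerstenhaber algebras are quasi-isomorphic. There are seven in dimension six, five of them being the nilpotent algebras found by Cleyton and Poon. There are thirty in dimension eight. In every even dimension from ten on there are uncountably many, so the classification covers all dimensions in which a finite list exists.
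\end{abstract}

\noindent Keywords: Unimodular Algebra, Gerstenhaber Algebra, Left-Symmetric Algebra, Pseudo-K\"ahler Structure, Mirror Symmetry.

\medskip
\noindent AMS Subject Classification: Primary 53D37. Secondary 17B30, 17D25, 16E45, 32G05.

\section{Introduction}

A pseudo-K\"ahler structure $(J,\Omega)$ on a Lie algebra $\lie g$ gives rise to two differential Gerstenhaber algebras, $\DGA(\lie g,J)$ and $\DGA(\lie g,\Omega)$. When there is a quasi-isomorphism between them, the structure is its own mirror in the weak sense of Merkulov \cite{Mer}. Poon found this phenomenon on Kodaira surfaces \cite{Poon}. The main theorem of Cleyton and Poon \cite{CP} says that the six-dimensional nilpotent algebras on which it occurs are exactly
\begin{equation}\label{six}
\begin{gathered}
\lie h_1=\RR^6,\qquad \lie h_6=(0,0,0,0,12,13),\qquad \lie h_8=(0,0,0,0,0,12),\\
\lie h_9=(0,0,0,0,12,14+25),\qquad \lie h_{10}=(0,0,0,12,13,14).
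\end{gathered}
\end{equation}

Later work has concentrated on constructions. Cleyton, Lauret and Poon \cite{CLP} attached a weak mirror pair to every flat torsion-free connection on a Lie algebra, and listed the nilpotent examples up to dimension six. Complex symplectic algebras were treated in \cite{COP}. The same semi-direct products underlie the SYZ mirrors of solvmanifolds in \cite{BV} \cite{CGKM}. To our knowledge, the classification (\ref{six}) has not been extended to a higher dimension or beyond nilpotent algebras.

We do both. Nilpotency is replaced by unimodularity, which holds whenever the group has a compact quotient. The number of unimodular algebras with a self-mirror pseudo-K\"ahler structure turns out to be as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
dimension & 2 & 4 & 6 & 8 & $10,12,\dots$\\ \hline
nilpotent & 1 & 2 & 5 & 24 & uncountable\\
all unimodular & 1 & 2 & 7 & 30 & uncountable\\ \hline
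\end{tabular}
\end{center}

The proof in \cite{CP} runs through the list of nilpotent complex structures. In dimension eight a pseudo-K\"ahler complex structure need not be nilpotent \cite{LU}, and we take another route. Section \ref{sec:dga} collects what we need on left-symmetric algebras. In Section \ref{sec:red} we show that, up to dimension eight, a self-mirror structure comes from a complex left-symmetric algebra, and from a real one if $\lie g$ is nilpotent. The non-nilpotent case is settled there. Section \ref{sec:eight} decides which four-dimensional left-symmetric algebras occur, and the outcome is Table \ref{tab:list}. Lists of such algebras exist \cite{Kim} \cite{AKKS}, but we do not rely on them. Section \ref{sec:high} gives a ten-dimensional family whose members are separated by the $j$-invariant of an elliptic curve. The complete answer is Theorem \ref{main}.

\section{Differential Gerstenhaber Algebras}\label{sec:dga}

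\subsection{Preliminaries}

Let $\lie g$ be a real Lie algebra of dimension $2n$. Its center is $Z$, and its lower central series is $\lie g_1=[\lie g,\lie g]$, $\lie g_{p+1}=[\lie g,\lie g_p]$. We record structure equations as $(de^1,\dots,de^{2n})$, where $12$ means $e^1\wedge e^2$ and $0^k$ stands for $k$ zeros.

A pseudo-K\"ahler structure is an integrable complex structure $J$ together with a symplectic form $\Omega$ of type $(1,1)$. Then $\lie a=\lie g^{(1,0)}$ and $\lie b=\lie g^{(0,1)}$ are Lagrangian subalgebras of $\lie g_\CC$. They are interchanged by complex conjugation $\sigma$.

In $\lie d=\lie g_\CC\ltimes\lie g_\CC^*$, with its natural pairing, consider the dual subalgebras
\[
\lie f^1=\lie a\oplus\Ann\lie a,\qquad \bar{\lie f}^1=\lie b\oplus\Ann\lie b .
\]
The algebra $\DGA(\lie g,J)$ is $\wedge\lie f^1$, with the extension of the bracket of $\lie f^1$ and the Chevalley--Eilenberg differential of $\bar{\lie f}^1$. The algebra $\DGA(\lie g,\Omega)$ is $(\wedge\lie g_\CC^*,d)$, with the extension of the bracket $[\alpha\bullet\beta]=\Omega[\Omega^{-1}\alpha,\Omega^{-1}\beta]$. As in \cite{CP}, a quasi-isomorphism is a homomorphism that is bijective on cohomology.

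\begin{definition}
The structure $(J,\Omega)$ is \emph{self-mirror} if there is a quasi-isomorphism, in either direction, between $\DGA(\lie g,J)$ and $\DGA(\lie g,\Omega)$. The algebra $\lie g$ is self-mirror if it has such a structure.
\end{definition}

\begin{lemma}\label{iso}
If $\lie g$ is unimodular, such a quasi-isomorphism is an isomorphism. Its existence implies that $\lie a$ acts with trace zero on $\lie a$ and on $\lie g_\CC/\lie a$, and likewise for $\lie b$.
\end{lemma}
\bproof
Since $H^{2n}(\lie g)\neq0$, the map is non-zero in degree $2n$. There it is the determinant of the map in degree one, which is therefore bijective. So $\lie f^1\cong\lie g_\CC$ is unimodular. For $X\in\lie a$, the sum of the two traces is the trace on $\lie g_\CC$, and their difference is the trace on $\lie f^1$.
\eproof

\begin{lemma}\label{moser}
Two symplectic Lie algebras have isomorphic DGAs if and only if their complexifications are isomorphic as symplectic Lie algebras.
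\end{lemma}
\bproof
One direction is clear. For the other we use Moser's method. An isomorphism of DGAs identifies the two complexifications with one Lie algebra $\lie h$. Let $\pi_0,\pi_1\colon\lie h^*\to\lie h$ be the inverses of the two forms. The brackets are $\ad^*_{\pi_j\alpha}\beta-\ad^*_{\pi_j\beta}\alpha$, and their equality says that $\theta=\pi_1-\pi_0$ is $\ad$-invariant. Hence $\theta$ is central for the Schouten bracket, and $\pi_t=\pi_0+t\theta$ is Poisson for all $t\in\CC$.

Whenever $\pi_t$ is invertible, $\pi_t^{-1}$ is a cocycle, so $D_t=\frac12\theta\pi_t^{-1}$ is a derivation. It satisfies $D_t\pi_t+\pi_tD_t^*=\theta$. Integrate $D_t$ along a path from $0$ to $1$ that avoids the finitely many singular values of $t$. The result is an automorphism taking $\pi_0$ to $\pi_1$.
\eproof

\subsection{Left-symmetric algebras}

In an algebra $A$ write $L_xy=xy=R_yx$ and $[x,y]=xy-yx$. The algebra is \emph{left-symmetric} if
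\begin{equation}\label{lsa}
[x,y]z=x(yz)-y(xz).
\end{equation}
Then $A$ is a Lie algebra and $L$ is a representation. Setting $x\cdot1=x$ extends it to $A\oplus\spn{1}$. If $\tr R_x=0$ for all $x$, then $A$ is \emph{complete} \cite{Helm} \cite{Segal}: every $R_x$ is nilpotent, and the simply connected group of $A$ is transitive on $1+A$.

Let $A'$ be a second copy of the vector space $A$. The Lie algebras $TA=A\ltimes A'$ and $T^*A=A\ltimes A^*$ have abelian ideals $A'$ and $A^*$, with
\[
[x,y']=(xy)',\qquad [x,\xi]=-\xi\circ L_x .
\]
The first has the complex structure $Jx=x'$. The second has the symplectic form $\omega$ for which $A$ and $A^*$ are Lagrangian and $\omega(x,\xi)=\xi(x)$. Cleyton, Lauret and Poon \cite{CLP} proved that $\DGA(TA,J)\cong\DGA(T^*A,\omega)$ for every real left-symmetric algebra. By Lemmas \ref{iso} and \ref{moser}, a pseudo-K\"ahler structure $(J,\Omega)$ on a unimodular $TA$ is therefore self-mirror if and only if
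\begin{equation}\label{crit}
(TA,\Omega)_\CC\cong(T^*A,\omega)_\CC .
\end{equation}

A real $(1,1)$-form on $TA$ is given by a symmetric form $q$ and a skew form $s$ on $A$, through $\Omega(x,y')=q(x,y)$ and $\Omega(x,y)=\Omega(x',y')=s(x,y)$. It is non-degenerate exactly when $H=q+is$ is. It is closed exactly when
\begin{gather}
q([x,y],z)=q(x,yz)-q(y,xz),\label{Q}\\
s(xy,z)+s(y,xz)=0.\label{S}
\end{gather}
Let $A^2$ be the span of all products, and put $N=\{z:Az=0\}$. These equations give
\begin{equation}\label{null}
z\in N\ \Rightarrow\ s(z,A^2)=q(z,[A,A])=0,\qquad\quad Az=zA=0\ \Rightarrow\ H(z,A^2)=0 .
\end{equation}

\subsection{Two constructions}

The first construction rests on the dual connection of a Hessian metric, which is used in \cite{CLP} to describe mirror images. For a non-degenerate symmetric form $q$, define a product $*$ by $q(x*y,z)=-q(y,xz)$.

\begin{lemma}\label{dual}
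Suppose that $\rho$ is an automorphism of the Lie algebra $A$ with $\rho(xy)=\rho x*\rho y$. Then $q$ and $s=0$ define a pseudo-K\"ahler structure satisfying {\rm(\ref{crit})}.
\end{lemma}
\bproof
The hypothesis gives $x*y-y*x=[x,y]$, which is (\ref{Q}). The map $x+y'\mapsto x+q(y,\cdot)$ is a symplectic isomorphism from $TA$ to $T^*(A,*)$, and $(A,*)\cong A$.
\eproof

\begin{lemma}\label{module}
Let $C$ be a commutative associative algebra with a non-degenerate symmetric form such that $q(xy,z)=q(y,xz)$. Let $\chi\in C^*$ and $D\in\lie{sl}(2,\RR)$. Put $M=\RR^2$, and extend the product to $A=C\oplus M$ by $xm=\chi(x)Dm$ and $MA=0$. Then $q$ on $C$ and $s=\det$ on $M$ define a pseudo-K\"ahler structure satisfying {\rm(\ref{crit})}.
\end{lemma}
\bproof
Equations (\ref{lsa}), (\ref{Q}) and (\ref{S}) are immediate. We have orthogonal decompositions $TA=TC\ltimes(M\oplus M')$ and $T^*A=T^*C\ltimes(M\oplus M^*)$. The map $x+y'\mapsto-x-q(y,\cdot)$ is a symplectic isomorphism $TC\to T^*C$ that changes the sign of $\chi$. The spaces $\{m\pm im'\}$ are complementary Lagrangian submodules of $(M\oplus M')_\CC$, each isomorphic to $M_\CC$. Since $D$ is conjugate to $-D$, the isomorphism extends over $\CC$.
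\eproof

\section{Complex Structures on Self-Mirror Algebras}\label{sec:red}

Throughout this section $\lie g$ is unimodular and $(J,\Omega)$ is self-mirror.

\subsection{General theory}

\begin{lemma}\label{E}
There are an abelian ideal $E\subset\lie g_\CC$ and an invariant two-form $\epsilon$ on $E$ such that $E+\lie a=E+\lie b=\lie g_\CC$, and $\epsilon$ is non-degenerate on $E\cap\lie a$ and on $E\cap\lie b$.
\end{lemma}
\bproof
The degree-one part of each DGA is a Lie bialgebra. The Manin triple of the first is $(\lie d,\lie f^1,\bar{\lie f}^1)$. That of the second consists of $\lie d$, the graph of $\Omega$, and $\lie g_\CC$. In the second triple, $\lie g_\CC^*$ is a maximal isotropic abelian ideal complementary to both subalgebras. A Lie bialgebra determines its Manin triple, so by Lemma \ref{iso} the first triple also has such an ideal $\lie k$.

As usual in Dirac geometry \cite{Courant}, write $\lie k=\{x+\xi: x\in E,\ \xi|_E=\epsilon(x,\cdot)\}$. Since $\lie k$ is an abelian ideal, so is $E$, and $\epsilon$ is invariant. The condition $\lie k\cap\lie f^1=0$ says that $\Ann E\cap\Ann\lie a=0$ and that $\epsilon$ has no kernel on $E\cap\lie a$. The same holds for $\lie b$.
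\eproof

\begin{proposition}\label{complex}
If $n\leq4$, then $\lie g_\CC$ has an abelian ideal $I$ complementary to both $\lie a$ and $\lie b$.
\end{proposition}
\bproof
The spaces $\lie a_0=E\cap\lie a$ and $\lie b_0=E\cap\lie b$ are ideals of the same even dimension $k$. If $k=0$, take $I=E$. If $k=n$, then $\lie g$ is abelian. So let $k=2<n$.

The $\epsilon$-orthogonal complements give decompositions into ideals $E=\lie a_0\oplus I_a=\lie b_0\oplus I_b$. The action on $\lie a_0$ preserves $\epsilon$, so $\lie g_\CC/E=\lie a/\lie a_0$ is unimodular by Lemma \ref{iso}. Having dimension at most two, it is abelian. Hence each of the modules $\lie a_0,\lie b_0$ is trivial, or a non-trivial extension of two trivial lines, or a sum of two lines with opposite non-zero weights.

We claim that $\lie a_0\cong\lie b_0$. If not, they have no indecomposable summand in common. The Krull--Schmidt theorem then gives $I_a\cong\lie b_0\oplus Q$ and $I_b\cong\lie a_0\oplus Q$ with $\dim Q\leq2$. By symmetry, assume that $\lie a_0$ is non-trivial.

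Since $\Omega$ is closed, its restriction to the abelian ideal $E$ is invariant. Since $\lie a$ is Lagrangian, $\Omega$ defines a surjective module map $I_a\to\lie a_0^*\cong\lie a_0$. This sends the summand $\lie b_0$ into the radical of $\lie a_0$, so $Q\cong\lie a_0$. If $\lie b_0$ were non-trivial, we would likewise get $Q\cong\lie b_0$. Thus $\lie b_0$ is trivial, and $I_a\cong\lie b_0\oplus\lie a_0$ has a larger space of invariants than $I_b\cong\lie a_0\oplus\lie a_0$. But conjugation interchanges the $\lie a$-module $\lie g_\CC/\lie a\cong I_a$ and the $\lie b$-module $\lie g_\CC/\lie b\cong I_b$. This contradiction proves the claim.

Let $u\colon\lie b_0\to\lie a_0$ be a module isomorphism, and let $p_a,p_b$ be the projections of $E$ onto $\lie a_0,\lie b_0$. For generic $t$, the module map $p_a+t\,up_b$ is injective on $\lie a_0$ and on $\lie b_0$. Its kernel is the required ideal.
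\eproof

Given $I$, put $A=\lie b$. For $x\in A$ let $x'\in I$ be the element with $x+x'\in\lie a$, and define a product by $(xy)'=[x,y']$. As $\lie a$ is a subalgebra, $[x,y]=xy-yx$. So $A$ is a complex left-symmetric algebra and $\lie g_\CC=TA$. Lemma \ref{iso} gives $\tr L_x=\tr R_x=0$, so $A$ is complete.

\subsection{Non-nilpotent algebras}

Let $D_\pm=\left(\begin{smallmatrix}0&\pm1\\1&0\end{smallmatrix}\right)$. For a Lie algebra $\lie c$ and a closed one-form $\chi$, let $\lie s_\pm(\lie c,\chi)=\lie c\ltimes\RR^4$, where $x\in\lie c$ acts as $\chi(x)(D_\pm\oplus D_\pm)$.

\begin{proposition}\label{solv}
The non-nilpotent unimodular self-mirror algebras of dimension at most eight are the algebras $\lie s_\pm(\lie c,\chi)$ with $(\lie c,\chi)$ one of
\begin{equation}\label{pairs}
(\RR^2,e^1),\qquad(\RR^4,e^1),\qquad((0,0,0,12),e^1),\qquad((0,0,0,12),e^3).
\end{equation}
These eight algebras are pairwise non-isomorphic.
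\end{proposition}
\bproof
Write $\lie g_\CC=TA$ as above. We first recall Burde's canonical decomposition \cite{Burde}. For a Cartan subalgebra $A^0$ of $A$, the generalized zero weight space of $A\oplus\spn{1}$ meets $1+A$. By completeness, we may conjugate $A^0$ so that this space contains $1$. The identity $x=x\cdot1$ then shows that $\ad$ and $L$ have the same generalized weight spaces $A^\lambda$.

The weight spaces of $\lie g_\CC$ are thus $\lie g^\lambda=A^\lambda\oplus(A^\lambda)'$. The weight zero component $\Omega_0$ of $\Omega$ is closed, and it is cohomologous to $\Omega$ because $A^0$ acts trivially on cohomology. By unimodularity $\Omega_0^n=\Omega^n\neq0$. Hence $\Omega_0$ pairs $\lie g^\lambda$ perfectly with $\lie g^{-\lambda}$. As $\lie g$ is not nilpotent and $n\leq 4$, there are exactly two non-zero weights $\pm\lambda$, and $\dim A^{\pm\lambda}=1$.

For $x\in A^0$ and $u\in A^{\pm\lambda}$ we have $xu=[x,u]=\pm\lambda(x)u$, so $ux=0$. Therefore $\lie g^0$ acts on $\lie g^\lambda$ and $\lie g^{-\lambda}$ by opposite scalars. Now $d\Omega_0=0$ gives $\Omega_0([\lie g^\lambda,\lie g^{-\lambda}],\lie g^0)=0$. It follows that $V=\lie g^\lambda\oplus\lie g^{-\lambda}$ is an abelian ideal.

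The ideal $V$ is the limit of the lower central series, so it is real, and a real Cartan subalgebra $\lie c$ is complementary to it. The weights $\pm\lambda$ are permuted by conjugation, so they are real or imaginary. Thus $\lie g=\lie s_\pm(\lie c,\chi)$ with $\chi\neq0$. Since $\lie c_\CC\cong TA^0$ and $\dim A^0\leq2$, the nilpotent algebra $\lie c$ is $\RR^2$, $\RR^4$ or $(0,0,0,12)$. Up to automorphisms, $\chi$ is determined by whether it vanishes on the center of $\lie c$. This gives (\ref{pairs}), and all the data used are invariants of $\lie g$.

Conversely, apply Lemma \ref{module} with $D=D_\pm$. Take for $C$ a zero algebra of dimension one or two, or the algebra $e_1e_1=e_2$ with $\chi=e^1$ or $e^2$.
\eproof

\subsection{Nilpotent algebras}

\begin{proposition}\label{real}
If $\lie g$ is nilpotent and $n\leq4$, then $(\lie g,J)\cong(TA,J)$ for a real left-symmetric algebra $A$.
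\end{proposition}
\bproof
It suffices to make the ideal $I$ of Proposition \ref{complex} stable under $\sigma$. Indeed, its real part $I_\RR$ then satisfies $\lie g=JI_\RR\oplus I_\RR$. By integrability, $JI_\RR$ is a subalgebra whose bracket is the commutator of the product $-J[x,Jy]$.

Start with any $I$ and its complex algebra $A=\lie b$. For an endomorphism $\theta$ of $A$, the graph $\{\theta y+y'\}$ is an abelian ideal if and only if
\begin{equation}\label{theta}
\theta(xy)=[x,\theta y],\qquad(\theta x)y=(\theta y)x.
\end{equation}
Here $[\theta x,\theta y]=\theta((\theta x)y)$ vanishes automatically, being both symmetric and skew. If $\theta$ is a solution, so is $\theta^2$, because $\theta^2(xy)=\theta(x\,\theta y)=[x,\theta^2y]$ and $(\theta^2x)y=(\theta y)(\theta x)$. The solutions form a vector space, so by polarization all positive powers of $\theta$ are solutions.

Write $I=I_\tau=\{\sigma\tau x-x:x\in A\}$ with $\tau$ an antilinear bijection of $A$. Then $\sigma I_\tau=I_{\tau^{-1}}$, and for invertible linear $F$ the space $I_{\tau F^{-1}}$ is the graph of $1-F$. So $1-\tau^2$ solves (\ref{theta}). We may therefore replace $\tau$ by $\tau f(\tau^2)^{-1}$, for any polynomial $f$ with $f(1)=1$ and $f(\tau^2)$ invertible. Choose a real $f$ that agrees to high order with $\sqrt{-t}$ at the negative eigenvalues of $\tau^2$, and with the principal branch of $\sqrt t$ at $1$ and at the other eigenvalues. After this replacement $\tau^2=1-2P$, where $P$ is a projection solving (\ref{theta}) for the new $A$.

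Put $B=\ker P$ and $M=PA$. Equations (\ref{theta}) give
\[
MB=0,\qquad BB\subset B,\qquad BM\subset M,\qquad MM\subset B,\qquad [M,M]=0.
\]
The spaces $B'$, $B\oplus B'$ and $M\oplus M'=M\oplus\sigma M$ are $\sigma$-stable. Since $\tau^2=-1$ on $M$, its dimension is even. If $M=0$ we are done, and if $B=0$ then $\lie g$ is abelian. So let $\dim M=2$ and $\dim B\leq2$.

The map $m\mapsto m+m'=\sigma\tau m$ is equivariant for $B\oplus B'$. Hence a real element of $B\oplus B'$ acts on $M$ by a nilpotent operator commuting with $\tau$. Its kernel is non-zero and of even dimension, so the operator is zero. Thus $B\oplus B'$ commutes with $M\oplus\sigma M$.

Finally, $i[m,\sigma\tilde m]\in B'$ is given by at most two Hermitian forms on $M$. Diagonalize one of them and adjust a phase. This gives a basis $m_1,m_2$ in which both have real matrices, so that $[m_1+\sigma m_1,m_2+\sigma m_2]=0$. Then $B'\oplus\spn{m_1+\sigma m_1,m_2+\sigma m_2}$ is a $\sigma$-stable abelian ideal complementary to $\lie b$.
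\eproof

\section{Classification in Dimension Eight}\label{sec:eight}

In this section we show that the eight-dimensional nilpotent self-mirror algebras are those of Table \ref{tab:list}. Table \ref{tab:data} gives left-symmetric algebras $A$ with $TA\cong\lie n_j$. Products and values $q_{ij}=q_{ji}=q(e_i,e_j)$ that are not listed are zero. We use $x_i$, $y_i$ for the coordinates on $A$, $A'$. If $e_ie_j=\sum c_{ij}^ke_k$, the structure equations of $TA$ are
\[
dx_k=-\textstyle\sum c^k_{ij}\,x_i\wedge x_j,\qquad dy_k=-\sum c^k_{ij}\,x_i\wedge y_j .
\]
Each identification of $TA$ below follows from these by a linear change of basis.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|c|c|}
\hline
 & structure equations & $\dim\lie g_1,\lie g_2,\lie g_3$ & $\dim Z$\\ \hline
$\lie n_1$ & $(0^8)$ & $0,0,0$ & 8\\
$\lie n_2$ & $(0^7,12)$ & $1,0,0$ & 6\\
$\lie n_3$ & $(0^6,12,13)$ & $2,0,0$ & 5\\ \hline
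$\lie n_4$ & $(0^6,13,24)$ & $2,0,0$ & 4\\
$\lie n_5$ & $(0^6,13-24,14+23)$ & $2,0,0$ & 4\\
$\lie n_6$ & $(0^6,13,14+23)$ & $2,0,0$ & 4\\
$\lie n_7$ & $(0^5,12,13,24)$ & $3,0,0$ & 4\\
$\lie n_8$ & $(0^5,12,13-24,14+23)$ & $3,0,0$ & 4\\
$\lie n_9$ & $(0^5,12,13,14+23)$ & $3,0,0$ & 4\\
$\lie n_{10}$ & $(0^5,12,13,14)$ & $3,0,0$ & 4\\ \hline
$\lie n_{11}$ & $(0^5,12,13,45)$ & $3,0,0$ & 3\\
$\lie n_{12}$ & $(0^5,12,13,14+25)$ & $3,0,0$ & 3\\
$\lie n_{13}$ & $(0^5,12,13,24+35)$ & $3,0,0$ & 3\\
$\lie n_{14}$ & $(0^5,12,13+45,24+35)$ & $3,0,0$ & 3\\ \hline
$\lie n_{15}$ & $(0^6,12,17+23)$ & $2,1,0$ & 4\\
$\lie n_{16}$ & $(0^5,12,13,16)$ & $3,1,0$ & 4\\
$\lie n_{17}$ & $(0^5,12,13,16+24)$ & $3,1,0$ & 3\\
$\lie n_{18}$ & $(0^4,12,13,15,16)$ & $4,2,0$ & 3\\
$\lie n_{19}$ & $(0^4,12,13,15,16+23)$ & $4,2,0$ & 3\\ \hline
$\lie n_{20}$ & $(0^5,14,16+24,17+26+34)$ & $3,2,1$ & 2\\
$\lie n_{21}$ & $(0^4,12,14,16+24,17+26+34)$ & $4,2,1$ & 2\\
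$\lie n_{22}$ & $(0^3,12,13,23,14,16+25)$ & $5,2,0$ & 2\\
$\lie n_{23}$ & $(0^3,12,13,23,14,15+26)$ & $5,2,0$ & 2\\
$\lie n_{24}$ & $(0^3,12,13,23,14,15-26)$ & $5,2,0$ & 2\\ \hline
\end{tabular}
\caption{The eight-dimensional nilpotent self-mirror algebras.}\label{tab:list}
\end{table}

\begin{table}[ht]
\centering\scriptsize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
$TA$ & products & $q$ & $\rho e_1,\dots,\rho e_4$\\ \hline
$\lie n_4$--$\lie n_{10}$ & $e_1e_1=te_3+ae_4,\ e_1e_2=be_3-te_4,$ & $q_{14}=q_{23}=1$ & $-e_1,e_2,e_3,-e_4$\\
 & $e_2e_1=be_3,\ e_2e_2=be_4$ & & \\
$\lie n_{12}$ & $e_1e_1=e_3,\ e_1e_2=e_3e_1=e_4$ & $q_{14}=-q_{23}=1,\ q_{33}=2$ & $e_1,-e_2,2e_2+e_3,-e_4$\\
$\lie n_{13},\lie n_{14}$ & $e_1e_2=e_2e_1=e_3,\ e_3e_1=e_4,\ e_2e_2=te_4$ & $q_{11}=q_{24}=q_{33}=1$ & $e_3,-e_2,e_1,-e_4$\\
$\lie n_{15}$ & $e_1e_1=e_3,\ e_1e_3=e_3e_1=e_4$ & $q_{14}=q_{22}=q_{33}=1$ & $\rho=-1$\\
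$\lie n_{16}$ & $e_1e_1=e_3,\ e_1e_3=e_4$ & $q_{14}=q_{22}=-q_{33}=1$ & $\rho=1$\\
$\lie n_{17}$ & $e_1e_1=e_3,\ e_1e_3=2e_4,\ e_2e_1=e_3e_1=e_4$ & $q_{14}=1,\ q_{23}=2$ & $e_1,-e_3,-e_2,e_4$\\
$\lie n_{18},\lie n_{19}$ & $e_2e_1=e_3,\ e_2e_3=e_4,\ e_1e_1=te_4$ & $q_{14}=q_{22}=-q_{33}=1$ & $-e_1,e_2,-e_3,-e_4$\\
$\lie n_{20},\lie n_{21}$ & $e_1e_1=e_2+te_3,\ e_1e_2=e_3-te_4,\ e_2e_1=e_3,$ & $q_{14}=q_{23}=1$ & $e_1,-e_2,e_3,-e_4$\\
 & $e_1e_3=e_2e_2=e_3e_1=e_4$ & & \\
$\lie n_{22}$ & $e_1e_1=e_2,\ e_2e_1=e_3,\ e_1e_3=e_2e_2=e_4$ & $q_{14}=-q_{23}=1$ & $\rho=1$\\
$\lie n_{23},\lie n_{24}$ & $e_1e_1=e_2,\ e_2e_1=e_3,\ e_1e_2=\pm e_4,\ e_2e_3=e_4$ & $q_{14}=\mp q_{22}=-q_{33}=1$ & $\rho=1$\\ \hline
\end{tabular}
\caption{Data for Lemma \ref{dual}. The parameter $t$ takes the values $0,1$, in this order.}\label{tab:data}
\end{table}

By Proposition \ref{real} we may suppose that $\lie g=TA$, where $A$ is real of dimension four and all $L_x$, $R_x$ are nilpotent. Put $\lie h=T^*A$, and assume (\ref{crit}). We have $\lie g_1=[A,A]\oplus(A^2)'$ and $\lie h_1=[A,A]\oplus\Ann N$. With $r=\dim A^2\leq3$, it follows that
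\begin{equation}\label{rN}
\dim N=4-r .
\end{equation}
The next observation is used in several cases.

\begin{lemma}\label{plane}
Let $A$ be any left-symmetric algebra with all $L_x,R_x$ nilpotent and $\dim A^2=2$. Then there is a non-zero $z\in A^2$ with $zA=Az=0$ and $AA^2+A^2A\subset\spn z$.
\end{lemma}
\bproof
A vector space of nilpotent operators on a plane has dimension at most one. So if the claim fails, $A^2$ has a basis $u,z$ with $xu=\gamma(x)z$, $xz=0$, $zy=\eta(y)u$, $uy=0$, and $\gamma,\eta\neq0$. The $z$-component of (\ref{lsa}) at $(z,x,y)$ reads $\gamma(x)\eta(y)=0$, a contradiction.
\eproof

\subsection{The cases when $r\leq1$}

If $r=0$, then $\lie g=\lie n_1$. If $r=1$, then (\ref{rN}) gives $xy=\alpha(x)\beta(y)z$, and nilpotency gives $\alpha(z)=\beta(z)=0$. We get $\lie n_2$ if $\alpha,\beta$ are proportional, and $\lie n_3$ otherwise.

\subsection{The cases when $r=2$ and $AA^2=0$}

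Here $A^2=N=\spn{e_3,e_4}$. Let $U=\spn{e_1,e_2}$ be a complement.

\subsubsection{When $A^2A=0$}\label{pencil}

The product is a pencil of bilinear forms on $U$ without common right kernel. The algebra $TA$ depends only on whether $A$ is commutative and on this pencil, up to independent changes of basis in $U$ and $U'$. The normal forms are
\[
\spn{x_1y_1,x_2y_2},\quad\spn{x_1y_1-x_2y_2,\,x_1y_2+x_2y_1},\quad\spn{x_1y_1,\,x_1y_2+x_2y_1},\quad\spn{x_1y_1,x_1y_2}.
\]
On these the determinant is indefinite, definite, of rank one, and zero, respectively. The last is not equivalent to a pencil of symmetric forms. So commutative algebras give $\lie n_4,\lie n_5,\lie n_6$, and the others give $\lie n_7,\dots,\lie n_{10}$.

\subsubsection{When $A^2A\neq0$}

By Lemma \ref{plane} we may take $e_4A=0$, $e_3e_1=e_4$ and $e_3e_2=0$. Equation (\ref{lsa}) gives $[A,A]A=0$, so $[A,A]=\spn{e_4}$. Adding a multiple of $e_3$ to $e_2$ makes $[e_1,e_2]=0$. The product on $U$ is then $Be_3+Fe_4$, with $B\neq0$ and $F$ symmetric forms. By adding multiples of $e_3$ to $e_1$ and of $e_4$ to $e_3$, we can change $F$ by multiples of $x_1y_1$ and $B$. We may also add a multiple of $e_2$ to $e_1$, and rescale. Since $e_2\notin N$, this leaves the following forms, where $t\in\{0,1\}$ and $\eta\in\{0,\pm1\}$.
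\[
\begin{array}{llll}
{\rm(a)} & B=x_1y_1,\ \ F=x_1y_2+x_2y_1; &
{\rm(b)} & B=x_1y_2+x_2y_1,\ \ F=t\,x_2y_2;\\[2pt]
{\rm(c)} & B=x_1y_1,\ \ F=x_2y_2; &
{\rm(d)} & B=x_2y_2+\eta\,x_1y_1,\ \ F=t(x_1y_2+x_2y_1).
\end{array}
\]
Case (a) gives $\lie n_{12}$, as one sees on replacing $e_2$ by $e_2-e_3$. Case (b) gives $\lie n_{13}$ and $\lie n_{14}$.

For the other two, note that $H(e_4,A^2)=0$ by (\ref{null}). Apply (\ref{S}) at $(e_3,e_1,e_2)$, (\ref{Q}) at $(e_i,e_3,e_j)$, and both equations on $U$. This gives
\begin{gather*}
s_{24}=0,\qquad B_{11}q_{33}=2q_{14},\qquad B_{12}q_{33}=q_{24},\qquad B_{22}q_{33}=0,\\
H(e_1e_1,e_2)=H(e_1e_2,e_1),\qquad H(e_2e_2,e_1)=H(e_1e_2,e_2).
\end{gather*}
In case (c) it follows that $H(e_4,\cdot)=0$, which is excluded.

In case (d) we find $q_{33}=q_{14}=q_{24}=0$, $H_{31}=0$ and $\eta H_{32}=tH_{41}$. Non-degeneracy forces $H_{41}H_{32}\neq0$, so $\eta$ and $t$ vanish together. If they do vanish, $\lie g=\lie n_{11}$. Otherwise $t=1$ and $q(A^2,\cdot)=0$. Then $\lie g_1$ and $\lie h_1$ are central, and
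\[
\lie g_1^\perp=\spn{e_2,e_3}\oplus\lie g_1,\qquad\lie h_1^\perp=\spn{e^3,e_3}\oplus\lie h_1 .
\]
In $\lie g$, the rank of $\ad(ue_2+ve_3)$ is less than three exactly when $uv(u+v)=0$. In $\lie h$, the operator $\ad(ue^3+ve_3)$ sends $e_1,e_2,e^4$ to $ve_4+\eta ue^1$, $ue^2$, $-ve^1$ and kills the other basis vectors. Its rank is less than three exactly when $uv=0$. So the rank drops on three lines in $\lie g_1^\perp/\lie g_1$ and on two in $\lie h_1^\perp/\lie h_1$. This contradicts (\ref{crit}).

\subsection{The cases when $r=2$ and $AA^2\neq0$}

By Lemma \ref{plane} and (\ref{rN}), there is a basis with $A^2=\spn{e_3,e_4}$, $N=\spn{e_2,e_4}$, $e_4A=0$ and
\[
xe_1=\alpha(x)e_3+\beta(x)e_4,\qquad xe_3=\gamma(x)e_4 .
\]
Here $\alpha,\gamma\neq0$ and $\alpha(A^2)=0$. Put $\delta=\beta(e_3)$. Equation (\ref{lsa}) with $z=e_1$ reads $\alpha\wedge(\gamma+\delta e^1)=0$.

\subsubsection{When $\alpha(e_2)=0$}

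We may normalize to $e_1e_1=e_3$, $e_1e_3=e_4$, $e_3e_1=be_4$, $e_2e_1=ce_4$ with $c\in\{0,1\}$. If $c=1$, use $(1-b)x_3-x_2$ and $bx_3+x_2$ as coordinates. This shows that $\lie g=\lie n_{17}$ for every $b$.

Let $c=0$. Then $H(e_4,e_j)=0$ for $j>1$ by (\ref{null}). Equation (\ref{S}) at $(e_1,e_1,e_3)$ gives $s_{14}=0$, so $q_{14}\neq0$. Equation (\ref{Q}) at $(e_1,e_3,e_1)$ gives $q_{33}=(2b-1)q_{14}$. Consider
\[
\Psi_1=\Omega([X,Y],V),\qquad\Psi_2=\Omega(Y,[X,V]),\qquad X\in\lie g,\quad Y\in Z^\perp,\quad V\in\lie g_2^\perp ,
\]
and the same functions on $\lie h$.

In $\lie g$ we have $Z^\perp=A^2\oplus(A^2)'$ and $\lie g_2^\perp=\ker x_1$. Only the components of $X,Y,V$ along $e_1,e_3,e_1'$ contribute, and there $(\Psi_1,\Psi_2)=q_{14}(1-b,2b-1)$. In $\lie h$ we have $Z^\perp=\spn{e_3,e_4,e^1,e^3}$ and $\lie h_2^\perp=\ker x_1$. Only the components along $e_1,e_3,e^4$ contribute, and there $(\Psi_1,\Psi_2)=(1-b,-1)$.

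By (\ref{crit}) the two pairs are proportional, so $b=1$ or $b=0$. These give $\lie n_{15}$ and $\lie n_{16}$. The excluded values correspond to the algebra $\lie h_{11}$ ruled out in \cite{CP}.

\subsubsection{When $\alpha(e_2)\neq0$}

Adding a multiple of $e_2$ to $e_1$ and setting $e_3=e_2e_1$, we reach
\[
e_2e_1=e_3,\qquad e_1e_1=te_4,\qquad e_3e_1=-e_1e_3=\delta e_4,\qquad e_2e_3=\kappa e_4,
\]
with $(\delta,\kappa)\neq(0,0)$. Then $[A,A]=A^2$, so $H(N,A^2)=0$ by (\ref{null}). Non-degeneracy forces $q_{33}\neq0$. Equation (\ref{Q}) at $(e_2,e_1,e_3)$ and $(e_3,e_1,e_1)$ gives $q_{33}=-\kappa q_{14}$ and $3\delta q_{14}=0$. Hence $\delta=0$. Rescaling makes $\kappa=1$ and $t\in\{0,1\}$, and $\lie g$ is $\lie n_{18}$ or $\lie n_{19}$.

\subsection{The cases when $r=3$}

Now $N=\spn z\subset A^2$. Fried's affine action without translations \cite{Fried} shows that, in dimension four, nilpotency of all $L_x$ does not force $L$ to have a kernel. The form $\Omega$ removes this difficulty.

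\begin{lemma}
We have $zA=0$.
\end{lemma}
\bproof
Suppose not. Then $A$ is not commutative. Moreover $L$ is injective, for otherwise the Lie ideal $\ker L$ would contain a non-zero central element, which would lie in $N$.

Choose a central $c\neq0$ in $[A,A]$. The operator $\phi=L_c=R_c\neq0$ commutes with all $L_x$ and is a sum of their commutators. The $L_x$ are simultaneously strictly triangular, so $\phi^2=0$. If $\phi$ had rank two, $A$ would be free of rank two over $\RR[\phi]$, and taking traces over this ring would give $2\phi=0$. So $\phi$ has rank one. Its image and kernel are submodules, whence
\[
cy=yc=\lambda(y)z,\qquad\ker\lambda=A^2 .
\]

Pick $e$ with $\lambda(e)=1$ and $u=ze\neq0$. The operator $R_e$ is nilpotent on $A^2$ and maps $c\mapsto z\mapsto u$. Hence $A^2=\spn{c,z,u}$ and $ue=0$. Since $u=[z,e]$ and $\dim[A,A]\leq2$, we have $[A,A]=\spn{u,c}$. So $zu=[z,u]=\kappa c$ for some $\kappa$. Equation (\ref{lsa}) at $(z,u,e)$ and $(z,e,e)$ gives $uu=-\kappa z$ and $eu=z(ee)$. If $\kappa=0$, then $zA^2=0$ and hence $Au=0$, which is false. So $\kappa\neq0$.

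Equation (\ref{S}) at $(u,e,u)$ gives $s(e,z)=0$. With (\ref{null}), this means $s(\cdot,z)=0$. Equation (\ref{Q}) at $(c,y,w)$ reads
\begin{equation}\label{qc}
q(c,yw)=\lambda(w)q(y,z).
\end{equation}
Taking $y=z$, we get $q(c,u)=q(z,z)$ and $q(c,c)=0$. Equation (\ref{Q}) at $(z,u,u)$ gives $2q(c,u)=-q(z,z)$, and (\ref{null}) gives $q(c,z)=0$. Thus $q(c,A^2)=0$, and (\ref{qc}) yields $q(\cdot,z)=0$. So $H$ is degenerate, a contradiction.
\eproof

Put $e_4=z$ and apply Lemma \ref{plane} to $A/\spn{e_4}$. We obtain a basis $e_1$, $e_2=e_1e_1$, $e_3$, $e_4$ in which products with a factor $e_2$ lie in $\spn{e_3,e_4}$, and products with a factor $e_3$ lie in $\spn{e_4}$. Equation (\ref{lsa}) at $(e_1,e_2,e_1)$ shows that $e_2e_2\in\spn{e_4}$. Write
\begin{gather*}
e_1e_2=ae_3+\mu e_4,\qquad e_2e_1=be_3+\nu e_4,\\
e_1e_3=ce_4,\qquad e_2e_2=de_4,\qquad e_3e_1=fe_4,\qquad e_2e_3=me_4,
\end{gather*}
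where $(a,b)\neq(0,0)$. Abbreviate the triple $(e_i,e_j,e_k)$ to $ijk$. Equation (\ref{lsa}) at $131$, $132$, $231$, $122$, $121$ gives
\[
e_3e_2=e_3e_3=0,\qquad am=0,\qquad(a-b)f=bc-d .
\]
We have $H(e_4,A^2)=0$, so $H_{14}\neq0$. Equation (\ref{Q}) at $131$, $122$, $132$, $231$ and equation (\ref{S}) at $113$, $212$, $213$ give
\begin{equation}\label{r3}
\begin{gathered}
q_{23}=(2f-c)q_{14},\qquad(2a-b)q_{23}=dq_{14},\qquad aq_{33}=0,\qquad bq_{33}=-mq_{14},\\
s_{23}=-cs_{14},\qquad(bc+d)s_{14}=0,\qquad ms_{14}=0 .
\end{gathered}
\end{equation}

\subsubsection{When $a\neq0$}

Here $m=0$, and $c\neq0$ because $e_3\notin N$. Normalize to $a=c=1$ and $\mu=0$. We have $\lie h_1\subset\spn{e_3,e_4,e^1,e^2,e^3}$ and $\lie h_2\subset\spn{e_4,e^1,e^2}$, so $\omega(\lie h_1,\lie h_2)=0$. Since $e_2'\in\lie g_1$ and $e_3'\in\lie g_2$, it follows that $s_{23}=0$. Then $s_{14}=q_{33}=0$ by (\ref{r3}), and so $q_{14}q_{23}\neq0$. Consider
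\[
\Phi_1=\Omega([X,Y],[X,V]),\qquad\Phi_2=\Omega(Y,[X,[X,V]]),\qquad X\in\lie g,\quad Y\in Z^\perp,\quad V\in\lie g_3^\perp,
\]
and the same functions on $\lie h$.

Give $e_i$, $e_i'$ and $e^{5-i}$ the weight $i$. A bracket of weights $i$ and $j$ involves only weights $\geq i+j$, and both symplectic forms vanish in total weight above five. In both algebras $Z^\perp$ is spanned by the vectors of weight at least two, and the condition on $V$ is $x_1(V)=0$. Moreover, the forms vanish on $A'$ and $A^*$ in total weight five. So only the components of $X$ along $e_1$, of $Y$ along $e_2$, and of $V$ along $e_1'$ or $e^4$ contribute. There we find
\[
(\Phi_1,\Phi_2)=q_{23}(1-b,1)\ \text{ in }\lie g,\qquad(\Phi_1,\Phi_2)=(b-1,1)\ \text{ in }\lie h .
\]
Hence $b=1$. Then $d=1$, and (\ref{r3}) gives $f=1$. Rescaling makes $\nu\in\{0,1\}$, and $\lie g$ is $\lie n_{20}$ or $\lie n_{21}$.

\subsubsection{When $a=0$}

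Normalize to $b=1$ and $\nu=0$. Then $f=d-c$, and $\mu m\neq cd$ because $\dim N=1$.

Suppose that $s_{14}\neq0$. By (\ref{r3}) we have $m=0$, $d=-c\neq0$ and $f=-2c$, and then $q_{14}=q_{23}=q_{33}=0$. So $e_3$ is orthogonal to $\lie g_1=\spn{e_3,e_4}\oplus(A^2)'$, and $[\lie g,\lie g_1^\perp]$ contains $[\lie g,e_3]=\spn{e_4,e_4'}$. On the other hand $\lie h_1^\perp=\spn{e_4,e^1,e^2}$, and $[\lie h,\lie h_1^\perp]=\spn{e^1}$. This contradicts (\ref{crit}).

So $s_{14}=0$ and $q_{14}\neq0$. Now (\ref{r3}) gives $d=c-2f$, whence $f=0$ and $d=c$. Replacing $e_1$ by $e_1+te_2$ changes $(\mu,c,m)$ to $(\mu+2tc+t^2m,\,c+tm,\,m)$. After rescaling we reach $(0,1,0)$ or $(\pm1,0,1)$. These give $\lie n_{22}$, $\lie n_{23}$ and $\lie n_{24}$.

\subsection{The list}

\begin{theorem}\label{eight}
An eight-dimensional nilpotent algebra is self-mirror if and only if it is one of $\lie n_1,\dots,\lie n_{24}$. These algebras are pairwise non-isomorphic.
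\end{theorem}
\bproof
Necessity has just been shown. Lemma \ref{module} produces $\lie n_1$ and $\lie n_2$ with $\chi=0$. With $D\neq0$ nilpotent, it produces $\lie n_3$ from the zero algebra $C=\RR^2$ and $\chi=e^1$, and $\lie n_{11}$ from $e_1e_1=e_2$ and $\chi=e^2$.

For the rest we use Table \ref{tab:data}. In each row the operators $L_x$ commute and vanish for $x\in[A,A]$, so $A$ is left-symmetric. The hypothesis of Lemma \ref{dual} is checked on the basis. For instance, the dual product in the row of $\lie n_{17}$ is $e_1*e_1=-e_2$, $e_1*e_2=-2e_4$, $e_2*e_1=e_3*e_1=-e_4$. In the first row, with $b=1$, the determinant on the pencil of Section \ref{pencil} is $(a+t^2)u^2-(tu-v)^2$. The values $a+t^2=1,-1,0$ give $\lie n_4,\lie n_5,\lie n_6$ for $t=0$ and $\lie n_7,\lie n_8,\lie n_9$ for $t=1$. The choice $a=b=0$, $t=1$ gives $\lie n_{10}$.

It remains to separate algebras with equal numerical invariants in Table \ref{tab:list}.
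\begin{itemize}
\item For $\lie n_4,\dots,\lie n_{10}$, use the type of the quadratic form $\alpha\mapsto\alpha\wedge\alpha$ on exact two-forms.
\item The decomposable exact two-forms make up a plane together with a line for $\lie n_{11}$, and a line for $\lie n_{14}$. For $\lie n_{12}$ and $\lie n_{13}$ they make up the plane $e^1\wedge\spn{e^2,e^3}$. Modulo $e^1$, the other exact forms have rank two for $\lie n_{12}$ and rank four for $\lie n_{13}$.
\item The centralizer of $\lie g_1$ is abelian in $\lie n_{18}$ and not in $\lie n_{19}$.
\item For the last three, the formula $\xi([x,[y,z]])=\det(M_\xi x,y,z)$ with $\xi\in\lie g_2^*$ defines a plane of endomorphisms of $\lie g/\lie g_1$. It is spanned by $E_{31}$ and, respectively, $E_{11}-E_{22}$, $E_{12}-E_{21}$, $E_{12}+E_{21}$. Only the first plane is a subalgebra, and only the second has elements with non-real eigenvalues. \eproof
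\end{itemize}

\section{Higher Dimensions}\label{sec:high}

\subsection{A continuous family}

\begin{proposition}\label{family}
For every $n\geq5$ there are uncountably many non-isomorphic three-step nilpotent self-mirror algebras of dimension $2n$. Infinitely many of them have rational structure constants.
\end{proposition}
\bproof
Let $A=\spn{e_1,e_2,w,f_1,f_2}$ and $U=\spn{e_1,e_2}$. Put $q(e_i,f_i)=q(w,w)=1$, with all other values zero. Given $\alpha,\beta\in\RR$, let $K\colon U\times U\to\spn{f_1,f_2}$ be the bilinear map for which $K_{ijk}=q(K(e_i,e_j),e_k)$ is totally symmetric and
\[
K_{111}=\tfrac14,\qquad K_{112}=0,\qquad K_{122}=-\tfrac{\alpha}{3},\qquad K_{222}=\beta .
\]
Define the product on $A$ by adding $K$ to the product
\begin{equation}\label{flat}
e_1e_2=2w,\qquad e_2e_1=w,\qquad e_1w=we_1=-2f_2,\qquad e_2w=-f_1,\qquad we_2=2f_1 .
\end{equation}
The only non-trivial instance of (\ref{lsa}) is $[L_{e_1},L_{e_2}]=L_w$, and it holds. The left multiplications of (\ref{flat}) are skew for $q$, so the dual product is obtained by changing the sign of $K$. Lemma \ref{dual} applies with $\rho w=w$ and $\rho=-1$ on the $e_i$ and $f_i$. It applies equally to $A\oplus\RR^{n-5}$. Thus $\lie g=TA\oplus\RR^{2n-10}$ is self-mirror.

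The second center of $\lie g$ is $Z_2=Z\oplus\spn{w,w'}$. The exact two-forms of $\lie g/Z$ are spanned by $x_1\wedge x_2$ and $2x_1\wedge y_2+x_2\wedge y_1$. Only multiples of the first are decomposable. So $\lie p=U'\oplus Z_2$ and $U=\lie g/\lie p$ are intrinsic to $\lie g$.

Call a point $[x]\in\mathbb P(U)$ \emph{special} if some lift $X$ of $x$ commutes with some $Y\in\lie p\setminus Z_2$. Modulo $Z$, write $X=x+v'+cw+\tilde cw'$ and $Y=u'+mw+\tilde mw'$, with $u,v\in U$ and $u\neq0$. Then
\[
[X,Y]=(2x_1u_2+x_2u_1)\,w'-3mx_2f_1+\big(K(x,u)+\tilde m\,xw+c\,wu-m\,wv\big)' .
\]
The first term vanishes exactly when $u$ is proportional to $(2x_1,-x_2)$, and we take $u$ to be this vector. The point $x_2=0$ is special, since we may take $m=1$ and solve for $v$.

If $x_2\neq0$, then $m$ must vanish. Both $xw\neq0$ and $wu$ are $q$-orthogonal to $u$. So $[x]$ is special if and only if
\[
q(K(x,u),u)=x_1^3+\alpha x_1x_2^2+\beta x_2^3=0 .
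\]
Suppose that $t^3+\alpha t+\beta$ has three distinct real roots. The special points are then these roots and $\infty$. Hence the $j$-invariant of the curve $y^2=t^3+\alpha t+\beta$ is an invariant of $\lie g$. It takes uncountably many values, and infinitely many for rational $\alpha,\beta$.
\eproof

\subsection{Conclusion}

A left-symmetric algebra of dimension at most two with all $L_x$, $R_x$ nilpotent either has zero product or is $e_1e_1=e_2$. So Proposition \ref{real} and Lemma \ref{dual}, with $\rho=-1$, settle the nilpotent algebras of dimension at most four. Those of dimension six are given by \cite{CP}. Together with Proposition \ref{solv}, Theorem \ref{eight} and Proposition \ref{family}, this proves the following.

\begin{theorem}\label{main}
A unimodular Lie algebra $\lie g$ of dimension at most eight has a pseudo-K\"ahler structure $(J,\Omega)$ with a quasi-isomorphism between $\DGA(\lie g,J)$ and $\DGA(\lie g,\Omega)$ if and only if it is one of the following pairwise non-isomorphic algebras.
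\begin{itemize}
\item In dimensions two and four: $\RR^2$, $\RR^4$ and $(0,0,0,12)$.
\item In dimension six: $\lie h_1,\lie h_6,\lie h_8,\lie h_9,\lie h_{10}$ and $\lie s_\pm(\RR^2,e^1)$.
\item In dimension eight: $\lie n_1,\dots,\lie n_{24}$ and
\[
\lie s_\pm(\RR^4,e^1),\qquad \lie s_\pm((0,0,0,12),e^1),\qquad \lie s_\pm((0,0,0,12),e^3).
\]
\end{itemize}
In each even dimension greater than eight there are uncountably many such algebras, even among the three-step nilpotent ones.
\end{theorem}

\begin{remark}\rm
The groups of all the $\lie n_j$, and of infinitely many algebras in Proposition \ref{family}, contain lattices. On the resulting nilmanifolds, both invariant DGAs include quasi-isomorphically into the DGAs of all smooth sections. For $\Omega$ this is Nomizu's theorem \cite{Nomizu}. For $J$ it follows from the theorem that invariant forms compute Dolbeault cohomology \cite{HST}, by \cite[Section 3]{Kasuya}. So the two DGAs of each such manifold are joined by a chain of quasi-isomorphisms. The necessity part of Theorem \ref{main}, like that in \cite{CP}, concerns a single quasi-isomorphism, and we make no claim about the weaker relation defined by chains.
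\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AKKS} J. Adashev, I. Kaygorodov, A. Khudoyberdiyev, A. Sattarov, The algebraic and geometric classification of nilpotent left-symmetric algebras, arXiv:2106.00336.

\bibitem{BV} L. Bedulli, A. Vannini, SYZ mirror symmetry of solvmanifolds, arXiv:2311.17899.

\bibitem{Burde} D. Burde, Simple left-symmetric algebras with solvable Lie algebra, Manuscripta Math. 95 (1998), 397--411.

\bibitem{CGKM} L. F. Cavenaghi, L. Grama, L. Katzarkov, P. A. Muniz Martins, The cohomology of solvmanifold SYZ mirrors, arXiv:2604.19303.

\bibitem{CLP} R. Cleyton, J. Lauret, Y. S. Poon, Weak mirror symmetry of Lie algebras, J. Symplectic Geom. 8 (2010); arXiv:0804.4787.

\bibitem{COP} R. Cleyton, G. P. Ovando, Y. S. Poon, Weak mirror symmetry of complex symplectic algebras, arXiv:1004.3264.

\bibitem{CP} R. Cleyton, Y. S. Poon, Differential Gerstenhaber algebras associated to nilpotent algebras, arXiv:0708.3442.

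\bibitem{Courant} T. Courant, Dirac manifolds, Trans. Amer. Math. Soc. 319 (1990), 631--661.

\bibitem{Fried} D. Fried, Distality, completeness, and affine structures, J. Differential Geom. 24 (1986), 265--273.

\bibitem{HST} K. Hasegawa, L. Sillari, A. Tomassini, Invariant forms compute the Dolbeault cohomology of complex nilmanifolds, arXiv:2607.26786.

\bibitem{Helm} J. Helmstetter, Radical d'une alg\`ebre sym\'etrique \`a gauche, Ann. Inst. Fourier 29 (1979), 17--35.

\bibitem{Kasuya} H. Kasuya, Generalized deformations and holomorphic Poisson cohomology of solvmanifolds, arXiv:1211.4188.

\bibitem{Kim} H. Kim, Complete left-invariant affine structures on nilpotent Lie groups, J. Differential Geom. 24 (1986), 373--394.

\bibitem{LU} A. Latorre, L. Ugarte, Nilmanifolds with non-nilpotent complex structures and their pseudo-K\"ahler geometry, arXiv:2407.18692.

\bibitem{Mer} S. Merkulov, Frobenius$_\infty$ invariants of homotopy Gerstenhaber algebras, I, Duke Math. J. 105 (2000), 411--461.

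\bibitem{Nomizu} K. Nomizu, On the cohomology of compact homogeneous spaces of nilpotent Lie groups, Ann. of Math. 59 (1954), 531--538.

\bibitem{Poon} Y. S. Poon, Extended deformation of Kodaira surfaces, J. Reine Angew. Math. 590 (2006), 45--65.

\bibitem{Segal} D. Segal, The structure of complete left-symmetric algebras, Math. Ann. 293 (1992), 569--578.

\end{thebibliography}

\end{document}
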